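\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eh}{\mathfrak e_h}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\Qr}{Q_{\rm red}}
\newcommand{\Wr}{W_{\rm rel}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A nonlocal plate model and magnetoelastic buckling]{A nonlocal plate model and the critical field of magnetoelastic buckling as $\Gamma$-limit in nonlinear magnetoelasticity}
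\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetoelasticity, Eulerian-Lagrangian energies, dimension reduction, $\Gamma$-convergence, magnetic domains, buckling}
\subjclass[2020]{74F15, 74K20, 74G60, 49J45}

\begin{document}

\begin{abstract}
We derive the buckling of a soft ferromagnetic plate in a transverse magnetic field from three-dimensional magnetoelasticity at large strains. The energy includes magnetostriction, anisotropy, exchange and the stray field of the deformed body. The plate is large compared with the exchange length, and the field is below saturation. First, we subtract the magnetic energy of the flat plate, which diverges at the relevant scale, prove that the remainder is equi-coercive, and compute its $\Gamma$-limit for vanishing thickness. The limit is a von K\'arm\'an functional with three new features: an elastic density relaxed by magnetic domains, a nonlocal energy of the magnetic charges, and a coupling between magnetization and slope. Then, we determine the onset of buckling for arbitrary Lipschitz sections, clamped along all or part of the boundary. When magnetostriction is negligible, almost minimizers of the three-dimensional energy stay flat below a critical field and buckle above it. This field obeys the $3/2$ power law of Moon and Pao, with a constant given by a nonlocal eigenvalue problem.
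\end{abstract}
\maketitle

\section{Introduction}

A ferromagnetic body deforms in a magnetic field for two reasons \cite{brown,hubert}. The material stretches along the local magnetization, which is called magnetostriction, and the body changes its shape in order to lower the energy of the surrounding field. In thin bodies the second effect causes an instability. A flat iron plate placed perpendicular to a uniform field carries no net load, yet it buckles once the field exceeds a critical value. Moon and Pao \cite{moon.pao} studied this \emph{magnetoelastic buckling} in 1968 and found that the critical field is proportional to the power $3/2$ of the ratio between thickness and length.

Their theory rests on the field of an infinite plate and on a postulated magnetic load, and it differs from their experiments by a factor of about two. The correct load and the influence of the edges have been discussed ever since; see \cite{wallerstein,dalrymple,vandeven,peach}. A formal variational principle for the critical field is given in \cite{lieshout}, and a bifurcation analysis for a block in plane strain in \cite{kankanala}. We know of no rigorous derivation of a plate theory that describes the phenomenon.

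Brown's theory \cite{brown} is the natural basis for such a derivation, because it requires no assumption on magnetic forces. One minimizes an energy that depends on a deformation, defined on the reference body, and on a magnetization, defined on the deformed body. The magnetization has prescribed length. In large specimens it forms a fine pattern of domains, whose local average may be any shorter vector \cite{james.kinderlehrer,desimone,desimone.james}.

Elastic plate theories were obtained by $\Gamma$-convergence in \cite{fjm1,fjm2}. For rigid magnetic films there are two basic limits: the local one of \cite{gioia.james} for very small samples, and the nonlocal one of DeSimone, Kohn, M\"uller and Otto \cite{dkmo} for large samples. In magnetoelasticity, thin structures have been treated at small strains in \cite{ksz,giang}, and at large strains in \cite{dkps,bresciani,bresciani.kruzik,tasso}. Our starting point is the work of Bresciani and Kru\v z\'ik \cite{bresciani.kruzik}, who derive a linearized von K\'arm\'an model. All these magnetoelastic results concern small samples, where the exchange energy survives in the limit and fine domains are excluded. In the plate models of \cite{bresciani,bresciani.kruzik} the stray-field energy is local, and the deflection zero is optimal for every magnetization. Hence no magnetic field can bend those plates. A buckling threshold for planar rods was obtained by $\Gamma$-convergence in \cite{ciambella}, from a regularized model with a local magnetic energy.

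In this paper we derive a plate theory for large samples, and we deduce from it the critical field of the three-dimensional body. Let $\Omega_h=S\times hI$, with $S\subset\R^2$ and $I=(-1/2,1/2)$, be a plate of thickness $h$. We measure lengths in units of its lateral size, magnetizations in units of the saturation value $M_s$, and energy densities in units of $\mu_0M_s^2$. The energy of a deformation $\Xi$ and a magnetization $m$ is
\begin{equation}\label{eq:intro}
\frac1{h^3}\int_{\Omega_h}\Phi\big((\Id+c_hz\otimes z)^{-1}\nabla\Xi\big)+h\int_{\Omega_h}K\Big(\frac{\nabla\Xi^\top z}{|\nabla\Xi^\top z|}\Big)+d_h^2\int_{\Xi(\Omega_h)}|\nabla m|^2+\frac12\int_{\R^3}|\nabla\psi|^2-\lambda\int_{\Xi(\Omega_h)}m_3 .
\end{equation}
Here $z=(m\circ\Xi)\det\nabla\Xi$ is a unit vector and $\psi$ is the stray-field potential. The elastic density is that of \cite{bresciani.kruzik}, with magnetostriction $c_h$ of order at most $h^2$. The other terms are the anisotropy, exchange, magnetostatic and Zeeman energies. The applied field is $\lambda e_3$ with $0\le\lambda<1$, and the exchange length satisfies $d_h=O(h^\alpha)$ for some $\alpha>3$. These are the orders of magnitude of an iron plate ten centimetres wide and a few millimetres thick.

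Our main results are Theorems \ref{thm:gamma} and \ref{thm:buckling}. Let $\eh$ be the least magnetic energy of the undeformed plate when domains are allowed at no cost. Theorem \ref{thm:gamma} states that \eqref{eq:intro}, diminished by $\eh$ and divided by $h^2$, is equi-coercive and $\Gamma$-converges to
\[
\int_{S\times I}\Wr\Big(\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v-x_3(\nabla')^2v,\ \zeta\Big)\dd x+\frac14\big\|\dv'(\chi_S\bar\zeta)\big\|^2_{\dot H^{-1/2}(\R^2)}-\lambda\int_S\bar\zeta\cdot\nabla'v\dd x'.
\]
The variables are the horizontal and vertical displacements $u$ and $v$, and the horizontal part $\zeta$ of the magnetization averaged over the domains; $\bar\zeta$ is its mean across the thickness. The density $\Wr$ accounts for the relief of stress by rearrangement of domains. The second term is the energy of \cite{dkmo}, and the third one drives the instability.

Theorem \ref{thm:buckling} identifies the critical field. If $c_h=o(h^2)$ and $K=0$, then almost minimizers of \eqref{eq:intro} have deflection $o(h)$ for $\lambda<\lambda_c$ and deflection of exact order $h$ for $\lambda_c<\lambda<1$, where
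\[
\lambda_c^2=\inf_v\ \frac{\frac1{12}\int_S\Qr((\nabla')^2v)\dd x'}{\min\big\{\int_{\R^3}|\nabla\varphi|^2:\ \varphi(\cdot,0)-v\text{ is constant on }S\big\}}
\]
and $\Qr$ is the usual quadratic form of plate theory. In physical units this is the law of Moon and Pao, with the exact constant for a finite plate. The theorem also covers a uniaxial anisotropy. It shows in addition that, without anisotropy, any nonzero magnetostriction of order $h^2$ removes the threshold of a cantilever.

The main difficulty is one of precision. The magnetic energy is of order $h$, whereas buckling is decided at order $h^2$. Between the two lies a contribution of the edges, which we can bound by $h^2|\log h|$ but do not compute. Thus the stray field of an unknown body, which is only the image of a Sobolev map, must be evaluated with relative error $o(h)$. Moreover, the evident bound on the elastic energy misses the von K\'arm\'an scaling by a factor $h$. We solve both problems with one inequality, Proposition \ref{prop:magnetic}, obtained by shearing the dual solution of the flat problem along a Lipschitz approximation of the deformed plate. The recovery sequence combines three structures: an edge layer, the laminates of DeSimone and James \cite{desimone.james}, and a much finer helix that restores the length of the magnetization.

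Our results concern global almost minimizers, and critical fields that are a fixed fraction of the saturation field. The condition $\alpha>3$ is used only for the recovery sequence, and we do not expect it to be optimal.

Section \ref{sec:setting} introduces the model and the reference energy $\eh$. Section \ref{sec:reduced} contains the $\Gamma$-convergence result and the convergence of almost minimizers. Section \ref{sec:buckling} is devoted to buckling.

\subsection*{Notation}
For $a\in\R^3$ we write $a=(a',a_3)$. For $A\in\R^{3\times3}$, the upper left $2\times2$ block is $A''$. Conversely, $\iota(G)\in\R^{3\times3}$ is the extension of $G\in\R^{2\times2}$ by zeros. Primes on differential operators refer to the first two variables. We denote by $|A|$ the Lebesgue measure of a set, by $\chi_h$ the characteristic function of $\Omega_h$, and by $\|\cdot\|$ the norm of $L^2(\R^3)$. Integrals without a domain are over $\R^3$. The space $\dot H^1$ is the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\varphi\|$. Constants $C$ do not depend on $h$, which is always assumed to be small. Finally,
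\[
\sigma_h\coloneqq h|\log h|^{1/2}.
\]

\section{Basic setting}\label{sec:setting}

\subsection{The bulk model}
Let $S\subset\R^2$ be a bounded connected Lipschitz domain. The plate is clamped along $\Gamma\subset\partial S$, a nonempty finite union of closed arcs of positive length. This includes the choice $\Gamma=\partial S$ of \cite{bresciani.kruzik} as well as cantilevers. We work on $\Omega\coloneqq S\times I$ and set $\pi_h(x)\coloneqq(x',hx_3)$ and $\nabla_h\coloneqq(\nabla',h^{-1}\partial_3)$.

Fix $p>3$. As in \cite{bresciani.kruzik}, the class $\mathcal Q_h$ of admissible states consists of the pairs $q=(y,m)$ with the following properties. The deformation $y\in W^{1,p}(\Omega;\R^3)$ is almost everywhere injective, $\det\nabla y>0$ almost everywhere, and $y=\pi_h$ on $\Gamma\times I$. The magnetization $m$ belongs to $W^{1,2}(\Omega^y;\R^3)$, where $\Omega^y\coloneqq y(\Omega)\setminus y(\partial\Omega)$, and
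\[
z\coloneqq(m\circ y)\det\nabla_hy\in\Sp\quad\text{a.e. in }\Omega.
\]
We write $M\coloneqq\chi_{\Omega^y}m$. By the change-of-variable formula \cite{marcus.mizel},
\begin{equation}\label{eq:cov}
\int M\cdot g\dd\xi=h\int_\Omega z\cdot(g\circ y)\dd x\quad\text{for bounded Borel }g,\qquad\int|M|\dd\xi=h|S|.
\end{equation}

The density $\Phi$ is a continuous function on matrices with positive determinant. It is of class $C^2$ near $SO(3)$, and for some $c>0$ it satisfies
\begin{equation}\label{eq:Phi}
\Phi(\Id)=0,\qquad\Phi(RF)=\Phi(F)\ \text{ for }R\in SO(3),\qquad\Phi(F)\ge c\dist^2(F,SO(3)),\qquad\Phi(F)\ge\frac c{\det F}-\frac1c .
\end{equation}
These conditions are implied by those of \cite{bresciani.kruzik}. The form $Q(F)\coloneqq D^2\Phi(\Id)(F,F)$ depends only on $\sym F$ and is positive definite on symmetric matrices. The same holds for $\Qr(G)\coloneqq\min\{Q(F):F''=G\}$. For $n\in\Sp$ we put $L_h(n)\coloneqq\Id+c_hn\otimes n$. Note that $L_h(n)^{-1}=\Id-\frac{c_h}{1+c_h}n\otimes n$ and $L_h(Rn)=RL_h(n)R^\top$ for $R\in SO(3)$. The remaining data satisfy
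\begin{equation}\label{eq:data}
K\in C^0(\Sp;[0,\infty)),\qquad0\le\lambda<1,\qquad h^{-2}c_h\to c_0\in\R,\qquad0\le d_h\le Ch^\alpha\ \text{ with }\alpha>3.
\end{equation}

Let $\PP$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradients. The stray-field potential $\psi_M\in\dot H^1$ of a field $M\in L^2(\R^3;\R^3)$ is defined by $\nabla\psi_M=\PP M$. We shall use the two classical characterizations
\begin{equation}\label{eq:dual}
\tfrac12\|\PP M\|^2=\max_{\varphi\in\dot H^1}\Big\{\int M\cdot\nabla\varphi-\tfrac12\|\nabla\varphi\|^2\Big\}=\min_{\dv D=0}\tfrac12\|M-D\|^2 .
\end{equation}
For compactly supported $M$, the sum of the magnetostatic and Zeeman energies is
\[
\M(M)\coloneqq\tfrac12\|\PP M\|^2-\lambda\int M_3 .
\]
This convex functional does not change when a compactly supported divergence-free field is added to $M$, since such a field has integral zero. With $\mathcal I_h(q)\coloneqq\int_\Omega\Phi(L_h(z)^{-1}\nabla_hy)\dd x$, the energy \eqref{eq:intro} of $\Xi=y\circ\pi_h^{-1}$ and $m$ becomes
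\[
\mathcal G_h(q)\coloneqq\frac{\mathcal I_h(q)}{h^2}+h^2\int_\Omega K\Big(\frac{(\nabla_hy)^\top z}{|(\nabla_hy)^\top z|}\Big)\dd x+d_h^2\int_{\Omega^y}|\nabla m|^2\dd\xi+\M(M).
\]

\subsection{The flat plate and the rescaled energy}
We define
\begin{equation}\label{eq:Eh}
\eh\coloneqq\min\{\M(M):\ |M|\le\chi_h\},\qquad E_h(q)\coloneqq\frac{\mathcal G_h(q)-\eh}{h^2}.
\end{equation}
Call a field \emph{symmetric} if its horizontal part is odd and its vertical part is even in $\xi_3$, and \emph{antisymmetric} in the opposite case. The two classes are orthogonal and invariant under $\PP$. Symmetric fields have odd potentials.

\begin{lemma}[Flat plate]\label{lem:flat}
\begin{enumerate}
\item[(i)] The minimum in \eqref{eq:Eh} is attained at a symmetric field $M_h^0$. If $\psi_h^0$ is its potential and $H_h\coloneqq\lambda e_3-\nabla\psi_h^0$, then
\begin{equation}\label{eq:eh-dual}
\eh=-\int_{\Omega_h}|H_h|-\tfrac12\|\nabla\psi_h^0\|^2 .
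\end{equation}
\item[(ii)] We have $\eh=-\frac12\lambda^2h|S|+O(\sigma_h^2)$ and $\M(\lambda\chi_he_3)\le\eh+C\sigma_h^2$.
\item[(iii)] Let $M$ and $X$ vanish outside $\Omega_h$, and let $\M(M)\le\eh+C\sigma_h^2$. Then
\[
\|\PP M-\lambda\chi_he_3\|\le C\sigma_h,\qquad\M(M+X)\le\M(M)+C\sigma_h\|\PP X\|+\tfrac12\|\PP X\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A minimizer exists by convexity. The map $M\mapsto(-M',M_3)(\xi',-\xi_3)$ preserves $\M$ and the constraint, so averaging gives a symmetric minimizer. Optimality means that $\int H_h\cdot(M-M_h^0)\le0$ whenever $|M|\le\chi_h$. Hence $\int H_h\cdot M_h^0=\int_{\Omega_h}|H_h|$. Since $\|\nabla\psi_h^0\|^2=\int M_h^0\cdot\nabla\psi_h^0$, this is \eqref{eq:eh-dual}.

Let $\eta\in C_c^\infty(\R^3)$ equal one near $\overline S\times\{0\}$, let $\rho(\xi')\coloneqq\dist(\xi',S)$, and set
\[
f(\xi)\coloneqq\eta(\xi)\,\frac h2\,\frac{\xi_3}{\max\{|\xi_3|,\,h/2+\rho(\xi')\}} .
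\]
Then $f=\xi_3$ on $\Omega_h$. Outside $\Omega_h$ we have $|\nabla f|\le Ch$, except on the set $\{\rho>0,\ |\xi_3|<h/2+\rho\}$, where $|\nabla f|\le Ch/(h+\rho)$. As $|\{0<\rho<r\}|\le Cr$ for bounded $r$, we get $\|\nabla f-\chi_he_3\|\le C\sigma_h$. If $M$ vanishes outside $\Omega_h$, then $\int M_3=\int\PP M\cdot\nabla f$, so that
\begin{equation}\label{eq:square}
\M(M)=\tfrac12\|\PP M-\lambda\nabla f\|^2-\tfrac12\lambda^2\|\nabla f\|^2 .
\end{equation}
For $M=\lambda\chi_he_3$ the first term is $O(\sigma_h^2)$, which proves (ii). Under the assumption of (iii) we thus have $\|\PP M-\lambda\nabla f\|\le C\sigma_h$, and both claims follow from \eqref{eq:square}.
\end{proof}

\section{The reduced model}\label{sec:reduced}

\subsection{$\Gamma$-convergence}
To $q=(y,m)\in\mathcal Q_h$ we associate the averaged displacements
\[
\mathcal U_h(q)\coloneqq\frac1{h^2}\int_I(y'-x')\dd x_3,\qquad\mathcal V_h(q)\coloneqq\frac1h\int_Iy_3\dd x_3 .
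\]
For $b\in L^2(S;\R^2)$, extended by zero and with unitary Fourier transform $\hat b$, let
\begin{equation}\label{eq:N}
\NN(b)\coloneqq\sup_{\varphi\in C_c^\infty(\R^3)}\Big\{2\int_Sb\cdot\nabla'\varphi(x',0)\dd x'-\|\nabla\varphi\|^2\Big\}=\frac12\int_{\R^2}\frac{|k\cdot\hat b(k)|^2}{|k|}\dd k\in[0,\infty].
\end{equation}
The equality holds because the least Dirichlet integral of a function with trace $g$ on $\{\xi_3=0\}$ is $2\int|k||\hat g|^2\dd k$.

For a probability measure $\nu$ on $\Sp$ let $a_\nu\coloneqq\int n\dd\nu$ and $T_\nu\coloneqq\int n\otimes n\dd\nu$. For symmetric $G\in\R^{2\times2}$ and $\zeta\in\R^2$ with $|\zeta|^2\le1-\lambda^2$, define
\begin{equation}\label{eq:Wrel}
\Wr(G,\zeta)\coloneqq\min\Big\{\tfrac12\Qr(G-c_0T_\nu'')+\int K\dd\nu:\ a_\nu=(\zeta,\lambda)\Big\}.
\end{equation}
By Carath\'eodory's theorem, the minimum is attained at a measure with finite support. The function $\Wr$ is convex and $0\le\Wr\le C(1+|G|^2)$. It is also continuous. For $|\zeta|^2<1-\lambda^2$ this follows from convexity. For $|\zeta|^2=1-\lambda^2$ the only competitor is a Dirac mass, and the competitors at nearby points converge to it.

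Let $W_\Gamma^{2,2}(S)$ be the space of $v\in W^{2,2}(S)$ with $v=0$ and $\nabla'v=0$ on $\Gamma$. We write $\bar\zeta\coloneqq\int_I\zeta\dd x_3$. The class $\mathcal Q_0$ consists of the triples
\[
(u,v,\zeta)\in W^{1,2}(S;\R^2)\times W_\Gamma^{2,2}(S)\times L^\infty(\Omega;\R^2)\quad\text{with}\quad u=0\text{ on }\Gamma,\quad|\zeta|^2\le1-\lambda^2,\quad\NN(\bar\zeta)<\infty .
\]
Setting $\Sigma(u,v)\coloneqq\sym\nabla'u+\frac12\nabla'v\otimes\nabla'v-x_3(\nabla')^2v$, the reduced energy is
\begin{equation}\label{eq:E0}
E_0(u,v,\zeta)\coloneqq\int_\Omega\Wr(\Sigma(u,v),\zeta)\dd x+\frac12\NN(\bar\zeta)-\lambda\int_S\bar\zeta\cdot\nabla'v\dd x'.
\end{equation}
We say that $q_h\in\mathcal Q_h$ \emph{converges} to $(u,v,\zeta)$ if
\begin{equation}\label{eq:conv}
\mathcal U_h(q_h)\wk u\text{ in }W^{1,2}(S;\R^2),\qquad\mathcal V_h(q_h)\to v\text{ in }W^{1,2}(S),\qquad z_h\overset*\wk(\zeta,\lambda)\text{ in }L^\infty(\Omega;\R^3).
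\end{equation}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume \eqref{eq:Phi} and \eqref{eq:data}.
\begin{enumerate}
\item[(i)] \textbf{(Compactness and lower bound).} If $q_h\in\mathcal Q_h$ and $E_h(q_h)\le C$, then a subsequence converges to some $q_0\in\mathcal Q_0$, and along it $E_0(q_0)\le\liminf_{h\to0}E_h(q_h)$.
\item[(ii)] \textbf{(Optimality of the lower bound).} Every $q_0\in\mathcal Q_0$ is the limit of states $q_h\in\mathcal Q_h$ with $E_h(q_h)\to E_0(q_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Explicit density]\label{rem:explicit}
If $K=0$, then
\[
\Wr(G,\zeta)=\min\big\{\tfrac12\Qr(G-c_0P):\ P=P^\top\ge\zeta\otimes\zeta,\ \tr P\le1-\lambda^2\big\}.
\]
Indeed, $P=T_\nu''$ satisfies the two constraints by Jensen's inequality. Conversely, given $P$, use an orthonormal basis in which $P-\zeta\otimes\zeta$ is diagonal. Let $\nu$ be the law of the vector $(\pm\sqrt{P_{11}},\pm\sqrt{P_{22}},\pm\sqrt{1-\tr P})$, with independent signs chosen so that its mean is $(\zeta,\lambda)$. Then $T_\nu''=P$.
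\end{remark}

\subsubsection{Compactness}
For $F$ with $J\coloneqq\det F>0$ and for $n\in\Sp$ we have
\begin{equation}\label{eq:pointwise}
\dist^2(F,SO(3))+\frac{(1-J)_+^2}J\le C\big(\Phi(L_h(n)^{-1}F)+h^4\big).
\end{equation}
The first term is bounded using $|L_h-\Id|\le Ch^2$ and \eqref{eq:Phi}. If $J\ge1/2$, the second term is controlled by the first. If $J<1/2$, then $\Phi(L_h(n)^{-1}F)$ is bounded away from zero, and the last condition in \eqref{eq:Phi} applies.

We first show that a vertical shear maps all but a very small part of the deformed plate into $\Omega_h$.

\begin{lemma}[Flattening]\label{lem:flatten}
Let $q=(y,m)\in\mathcal Q_h$, and suppose that
\[
\theta\coloneqq h+h^{-1}\sqrt{\mathcal I_h(q)}\le C\sqrt h .
\]
Put $t\coloneqq h^{-1/3}\theta\le Ch^{1/6}$ and $\bar y\coloneqq\int_Iy_3\dd x_3$. Then there are $R\in W^{1,2}(S;SO(3))$ and a function $V\colon\R^2\to\R$ with Lipschitz constant at most $Ct$ such that, with $\hat y\coloneqq(y',y_3-V(y'))$,
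\begin{gather}
\|\nabla_hy-R\|_{L^2(\Omega)}\le Ch\theta,\qquad\|R-\Id\|_{W^{1,2}(S)}\le C\theta,\qquad\|y'-x'\|_{W^{1,2}(\Omega)}\le C\theta^2,\label{eq:fl1}\\
\|\nabla'V-\nabla'\bar y\|_{L^2(S)}\le Ch^{1/3}\theta,\qquad\|\nabla'V\|_{L^2(S)}\le C\theta,\label{eq:fl2}\\
|\{x\in\Omega:\hat y(x)\notin\Omega_h\}|+\int_\Omega\min\{1,|h^{-1}\hat y_3-x_3|\}\dd x\le Ch^{-5/6}\theta^2,\label{eq:fl3}\\
\|(|M|-1)_+\|\le Ch^{3/2}\theta,\qquad\|M\|\le C\sqrt h .\label{eq:fl4}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1 (Rigidity).} Let $F\coloneqq\nabla_hy$ and $J\coloneqq\det F$. The left-hand side of \eqref{eq:pointwise} has integral at most $Ch^2\theta^2$ over $\Omega$. Since $|m\circ y|=1/J$, we have $\|(|M|-1)_+\|^2=h\int_\Omega(1-J)_+^2/J$. This and $\|\min\{|M|,1\}\|^2\le h|S|$ give \eqref{eq:fl4}.

Push $\partial S$ slightly outwards near an interior point of $\Gamma$ to obtain a larger Lipschitz domain $\tilde S$, and extend $y$ by $\pi_h$ to $\tilde S\times I$. We recall \cite[Theorem 6 and Remark 5]{fjm2}: if $e\coloneqq\int_{\tilde S\times I}\dist^2(F,SO(3))$ and $e/h^2$ is small, then there is $R\in W^{1,2}(\tilde S;SO(3))$ with
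\[
\|F-R\|_{L^2}^2+h^2\|\nabla'R\|_{L^2}^2\le Ce .
\]
Here $e\le Ch^2\theta^2$. As $F=\Id$ over $\tilde S\setminus S$, Poincar\'e's inequality gives the first two bounds in \eqref{eq:fl1}. In particular $\|R-\Id\|_{L^4}\le C\theta$. From $2\sym(R-\Id)=-(R-\Id)^\top(R-\Id)$ and $h\le\theta$ we get
\begin{equation}\label{eq:symF}
\|\sym F-\Id\|_{L^2(\Omega)}\le C\theta^2 .
\end{equation}
Korn's inequality on each slice $S\times\{x_3\}$ bounds $y'-x'$ and $\nabla'(y'-x')$ in $L^2(\Omega)$ by $C\theta^2$. Since also $\|\partial_3y'\|_{L^2}\le h\|F-\Id\|_{L^2}\le Ch\theta$, the proof of \eqref{eq:fl1} is complete.

\textbf{Step 2 (Truncation).} The gradient $\nabla'\bar y$ differs from $(R_{31},R_{32})$ by $O(h\theta)$ in $L^2(S)$. Therefore $\|\nabla'\bar y\|_{L^2}\le C\theta$ and
\[
\int_{\{|\nabla'\bar y|>t\}}|\nabla'\bar y|^2\le C(t^{-2}\theta^4+h^2\theta^2)\le Ch^{2/3}\theta^2 .
\]
Lipschitz truncation \cite[Proposition A.1]{fjm1} provides $V$ with $|\nabla'V|\le Ct$ such that, for $Z\coloneqq\{V\ne\bar y\}$, both $t^2|Z|$ and $\|\nabla'V-\nabla'\bar y\|_{L^2(S)}^2$ are bounded by a constant times this integral. This proves \eqref{eq:fl2} and $|Z|\le Ch^{4/3}$. We extend $V$ to $\R^2$ with Lipschitz constant $Ct$.

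\textbf{Step 3 (Points leaving the slab).} For $x'\notin Z$ write
\[
\hat y_3-hx_3=(y_3-hx_3-\bar y)+(V(x')-V(y')).
\]
The first bracket has mean zero in $x_3$, and its $x_3$-derivative is $h(F_{33}-1)$. Let $\delta(x')\coloneqq\sup_{x_3}|\hat y_3-hx_3|$. By \eqref{eq:symF}, \eqref{eq:fl1} and the embedding $W^{1,1}(I)\subset L^\infty(I)$,
\[
\int_{S\setminus Z}\delta\dd x'\le C(h+t)\theta^2\le Ch^{1/6}\theta^2 .
\]
Hence the integral in \eqref{eq:fl3} and the measure of $\{|\hat y_3|\ge h/2\}$ are at most $|Z|+2h^{-1}\int_{S\setminus Z}\delta\le Ch^{-5/6}\theta^2$. Finally, $y'(x)\notin S$ implies $\dist(x',\partial S)\le|y'-x'|$. For every $\tau>0$, the set of such points has measure at most $C\tau+C\theta^4/\tau^2$. The choice $\tau=\theta^{4/3}\le h^{-2/3}\theta^2$ completes the proof.
\end{proof}

The next inequality is the core of the paper. Its error is $o(\theta^2)$, so it can be absorbed by the elastic energy before the scaling of the latter is known.

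\begin{proposition}[Magnetic energy of the deformed plate]\label{prop:magnetic}
In the setting of Lemma \ref{lem:flatten}, let $\hat M(\xi)\coloneqq M(\xi+V(\xi')e_3)$. For every $\omega\in\dot H^1$ with $\|\nabla\omega\|\le\sigma_h$,
\begin{equation}\label{eq:key}
\M(M)\ge\eh-\lambda\int_{\Omega_h}\hat M'\cdot\nabla'V+\int(\hat M-\nabla\psi_h^0)\cdot\nabla\omega-\frac12\|\nabla\omega\|^2-Ch^{1/13}\theta^2 .
\end{equation}
\end{proposition}

\begin{proof}
The shear $\xi\mapsto\xi+V(\xi')e_3$ is bi-Lipschitz and preserves volume. Thus $\hat M$ satisfies \eqref{eq:fl4}, and \eqref{eq:cov} becomes
\begin{equation}\label{eq:cov2}
\int\hat M\cdot g=h\int_\Omega z\cdot(g\circ\hat y)\dd x .
\end{equation}
Let $\varphi\coloneqq\psi_h^0+\omega$ and $s\coloneqq\nabla\varphi-\lambda\chi_he_3$. By Lemma \ref{lem:flat}(iii), $\|s\|\le C\sigma_h\le C\theta|\log h|^{1/2}$. Testing \eqref{eq:dual} with $\xi\mapsto\varphi(\xi-V(\xi')e_3)$ and changing variables, we obtain
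\begin{equation}\label{eq:test}
\M(M)\ge-\int\hat M\cdot H_h+\int\hat M\cdot\nabla\omega-\int\hat M\cdot X-\frac12\|\nabla\varphi-X\|^2,\qquad X\coloneqq(\lambda\chi_h+s_3)(\nabla'V,0).
\end{equation}
We have $\|X\|\le C(\sqrt h\,\theta+t\sigma_h)$. Since $X$ is horizontal, $\nabla\varphi\cdot X=s\cdot X$. Hence
\[
\|\nabla\varphi-X\|^2\le\|\nabla\varphi\|^2+2\|s\|\|X\|+\|X\|^2\le\|\nabla\varphi\|^2+Ch^{1/6}|\log h|\,\theta^2 .
\]
Next, by \eqref{eq:fl4} and $t\sqrt h=h^{1/6}\theta$,
\[
\Big|\int\hat M\cdot X-\lambda\int_{\Omega_h}\hat M'\cdot\nabla'V\Big|\le Ct\|\hat M\|\|s\|\le Ch^{1/6}|\log h|^{1/2}\theta^2 .
\]
It remains to bound $\int\hat M\cdot H_h$. As $\|H_h\|_{L^2(\Omega_h)}\le C\sigma_h$, we have
\[
\int_{\Omega_h}\hat M\cdot H_h\le\int_{\Omega_h}|H_h|+Ch^{3/2}\theta\sigma_h .
\]
On the complement $\Omega_h^c$, estimate \eqref{eq:fl3} gives $\int_{\Omega_h^c}|\hat M|=h|\{\hat y\notin\Omega_h\}|\le Ch^{1/6}\theta^2$. Together with \eqref{eq:fl4}, this yields $\|\hat M\|_{L^2(\Omega_h^c)}\le Ch^{1/12}\theta$. Since $\|\nabla\psi_h^0\|_{L^2(\Omega_h^c)}\le C\sigma_h$, we get
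\[
\int_{\Omega_h^c}\hat M\cdot H_h\le Ch^{1/6}\theta^2+Ch^{1/12}|\log h|^{1/2}\theta^2 .
\]
Insert these bounds in \eqref{eq:test}, expand $\|\nabla\psi_h^0+\nabla\omega\|^2$, and use \eqref{eq:eh-dual}.
\end{proof}

In view of the applied loads of Subsection \ref{sub:min}, we prove compactness under a slightly weaker assumption. The objects of Lemma \ref{lem:flatten} that belong to $q_h$ carry the index $h$.

\begin{proposition}[Compactness]\label{prop:compact}
Let $q_h\in\mathcal Q_h$ satisfy $E_h(q_h)\le C(1+\|\mathcal V_h(q_h)\|_{L^2(S)})$. Then $\theta_h\le Ch$ and $E_h(q_h)\le C$. Along a subsequence, \eqref{eq:conv} holds for some $(u,v,\zeta)$ with $u=0$ on $\Gamma$, $v\in W^{2,2}_\Gamma(S)$ and $|\zeta|^2\le1-\lambda^2$. Moreover,
\begin{equation}\label{eq:G}
G_h\coloneqq h^{-2}(R_h^\top\nabla_hy_h-\Id)\wk G\text{ in }L^2(\Omega;\R^{3\times3}),\qquad\sym G''=\Sigma(u,v).
\end{equation}
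\end{proposition}

\begin{proof}
\textbf{Step 1 (Energy scaling).} Write $v_h\coloneqq\mathcal V_h(q_h)$ and $\mathcal I_h\coloneqq\mathcal I_h(q_h)$. By Poincar\'e's inequality and \eqref{eq:pointwise}, $h\|v_h\|_{L^2}\le C(1+\sqrt{\mathcal I_h})$. Since $\eh\le0$ and $\M(M_h)\ge-\lambda h|S|$, we infer that $h^{-2}\mathcal I_h\le Ch(1+\sqrt{\mathcal I_h})$. Thus $\mathcal I_h\le Ch^3$, and Lemma \ref{lem:flatten} applies. It gives $h\|v_h\|_{L^2}\le C\theta_h$ and $|\int_{\Omega_h}\hat M_h'\cdot\nabla'V_h|\le Ch\theta_h$. By \eqref{eq:key} with $\omega=0$,
\[
(\theta_h-h)^2=h^{-2}\mathcal I_h\le h^2E_h(q_h)+\eh-\M(M_h)\le Ch^2+Ch\theta_h+Ch^{1/13}\theta_h^2 .
\]
Hence $\theta_h\le Ch$, $E_h(q_h)\le C$ and $\M(M_h)\le\eh+Ch^2$.

\textbf{Step 2 (Displacements).} We argue as in \cite[Lemmas 1 and 2]{fjm2}. Let $F_h\coloneqq\nabla_hy_h$, $A_h\coloneqq(R_h-\Id)/h$ and $U_h\coloneqq h^{-2}(y_h'-x')$. By \eqref{eq:fl1}, along a subsequence $G_h\wk G$ in $L^2$, while $A_h\wk A$ and $U_h\wk U$ in $W^{1,2}$. The matrix $A$ is skew, $A_h\to A$ in $L^4$, and $(F_h-\Id)/h\to A$ in $L^2$. Consequently $A''=0$, and $v_h\to v$ in $W^{1,2}(S)$ with $\nabla'v=(A_{31},A_{32})$. Also $\partial_3U=(A_{13},A_{23})=-\nabla'v$. Thus $v\in W^{2,2}(S)$ and $U=u-x_3\nabla'v$, where $u$ is the weak limit of $\mathcal U_h(q_h)$. The boundary conditions follow from $v=0$ on $\Gamma$ and $U=0$ on $\Gamma\times I$. Finally,
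\[
h^{-2}(\sym F_h-\Id)=\sym(R_hG_h)-\tfrac12A_h^\top A_h\wk\sym G-\tfrac12A^\top A .
\]
The upper left block of this relation reads $\sym\nabla'U=\sym G''-\frac12\nabla'v\otimes\nabla'v$, which is \eqref{eq:G}.

\textbf{Step 3 (Magnetizations).} Extract $z_h\overset*\wk(\zeta,\zeta_3)$. By \eqref{eq:fl1} and \eqref{eq:fl3},
\begin{equation}\label{eq:inmeasure}
\pi_h^{-1}\circ\hat y_h\to\mathrm{id}\text{ in measure on }\Omega,\qquad|\{\hat y_h\notin\Omega_h\}|\to0 .
\end{equation}
Given $g\in C_c^\infty(\R^3)$, use \eqref{eq:key} with $\omega=\pm h^{3/2}g\circ\pi_h^{-1}$, for which $\|\nabla\omega\|\le Ch$. We find $|\int(\hat M_h-\nabla\psi_h^0)\cdot\nabla\omega|\le Ch^2$. By \eqref{eq:cov2}, \eqref{eq:inmeasure} and Lemma \ref{lem:flat}(iii), this integral equals
\[
\pm h^{3/2}\int_\Omega(\zeta_3-\lambda)\,\partial_3g\dd x+o(h^{3/2}).
\]
Since $\partial_3g|_\Omega$ is an arbitrary smooth function, $\zeta_3=\lambda$. Hence $|\zeta|^2\le1-\lambda^2$.
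\end{proof}

\subsubsection{Lower bound}

\begin{proposition}[Lower bound]\label{prop:lb}
Along the subsequence of Proposition \ref{prop:compact}, we have $\NN(\bar\zeta)<\infty$ and $E_0(u,v,\zeta)\le\liminf_{h\to0}E_h(q_h)$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Magnetic energy).} For $g\in C_c(\R^2;\R^2)$, estimate \eqref{eq:fl4} and formula \eqref{eq:cov2} give
\[
\Big|h^{-2}\int_{\Omega_h}\hat M_h'\cdot\nabla'V_h-\int_{\{\hat y_h\in\Omega_h\}}z_h'\cdot g(y_h')\dd x\Big|\le C\|h^{-1}\nabla'V_h-g\|_{L^2(S)} .
\]
By \eqref{eq:fl2}, $h^{-1}\nabla'V_h\to\nabla'v$ in $L^2(S)$. Let $h\to0$, using \eqref{eq:inmeasure}, and then let $g\to\nabla'v$. We see that the first integral, with its factor $h^{-2}$, tends to $\int_S\bar\zeta\cdot\nabla'v$.

Now take $\omega=h\varphi$ in \eqref{eq:key}, where $\varphi\in C_c^\infty(\R^3)$ is even in $\xi_3$. Then $\int\nabla\psi_h^0\cdot\nabla\omega=0$ because $\psi_h^0$ is odd. Moreover,
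\[
h^{-2}\int\hat M_h\cdot\nabla\omega=\int_\Omega z_h\cdot\nabla\varphi(\hat y_h)\dd x\to\int_S\bar\zeta\cdot\nabla'\varphi(x',0)\dd x'.
\]
Even functions suffice in \eqref{eq:N}. Taking the supremum over them yields
\[
\liminf_{h\to0}\frac{\M(M_h)-\eh}{h^2}\ge\frac12\NN(\bar\zeta)-\lambda\int_S\bar\zeta\cdot\nabla'v\dd x'.
\]
In particular $\NN(\bar\zeta)<\infty$.

\textbf{Step 2 (Elastic and anisotropy energies).} Pass to a subsequence that realizes the lower limit of $E_h(q_h)$ and along which $z_h$ generates a Young measure $(\nu_x)$. Then $a_{\nu_x}=(\zeta(x),\lambda)$. The fields $R_h^\top z_h$ and $F_h^\top z_h/|F_h^\top z_h|$ generate the same Young measure, since $R_h$ and $F_h$ tend to $\Id$ in measure. Thus the anisotropy term of $E_h(q_h)$ tends to $\int_\Omega\int K\dd\nu_x\dd x$.

Write $L_h(R_h^\top z_h)^{-1}=\Id-h^2\Theta_h$, so that $\Theta_h\overset*\wk c_0T_{\nu_x}$. Let $X_h\coloneqq G_h-\Theta_h-h^2\Theta_hG_h$ on $\{|G_h|\le1/h\}$ and $X_h\coloneqq0$ elsewhere. Then $X_h\wk G-c_0T_{\nu_x}$ in $L^2$, and $h^2X_h\to0$ uniformly. By frame indifference and Taylor's formula,
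\[
h^{-4}\mathcal I_h\ge h^{-4}\int_\Omega\Phi(\Id+h^2X_h)\dd x=\frac12\int_\Omega Q(X_h)\dd x+o(1).
\]
By convexity and \eqref{eq:G}, the lower limit is at least $\frac12\int_\Omega\Qr(\Sigma(u,v)-c_0T_{\nu_x}'')\dd x$. We conclude by \eqref{eq:Wrel}, as the exchange energy is nonnegative.
\end{proof}

\subsubsection{Optimality of the lower bound}
We want to add a horizontal magnetization to $M_h^0$, but $M_h^0$ is not known and may leave no room for it. The first lemma shows that $M_h^0$ matters only near the edge.

\begin{lemma}[Edge layer]\label{lem:edge}
Let $S_0\Subset S$ be open. There are symmetric fields $\tilde M_h$ with $|\tilde M_h|\le\chi_h$, $\tilde M_h=\lambda e_3$ on $S_0\times hI$, and $\M(\tilde M_h)=\eh+o(h^2)$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(S\times\R;[0,1])$ that is even in $\xi_3$, independent of $\xi_3$ for $|\xi_3|\le1$, and equal to one on $S_0\times[-1,1]$. Put
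\[
N\coloneqq M_h^0-\lambda\chi_he_3,\qquad\tilde M_h\coloneqq M_h^0-\eta N,\qquad r\coloneqq\lambda\chi_he_3-\PP(\lambda\chi_he_3).
\]
Only the energy estimate requires proof. Expanding $\M$ about $\lambda\chi_he_3$, we get
\begin{equation}\label{eq:edge}
\M(\tilde M_h)-\eh=\tfrac12\|\PP((1-\eta)N)\|^2-\tfrac12\|\PP N\|^2+\int\eta\,r\cdot N .
\end{equation}
By Lemma \ref{lem:flat}, $\|\nabla\psi_N\|=\|\PP N\|\le C\sigma_h$. As $\psi_N$ is odd, we have
\begin{equation}\label{eq:psiN}
\|\psi_N(\cdot,\xi_3)\|_{L^2(\R^2)}\le\sqrt h\,\|\nabla\psi_N\|\le C\sqrt h\,\sigma_h
\end{equation}
for $|\xi_3|\le h/2$. The bound extends to all $\xi_3$, because $\psi_N$ is the Poisson integral of its trace in each half-space $\{\pm\xi_3>h/2\}$.

Let $\varphi\in\dot H^1$ be odd with $\|\nabla\varphi\|\le1$. Testing the equation for $\psi_N$ with $(1-\eta)\varphi$ and integrating by parts gives
\[
\int(1-\eta)N\cdot\nabla\varphi=\int(1-\eta)\nabla\psi_N\cdot\nabla\varphi+\int\psi_N\dv(\varphi\nabla\eta)+\int\varphi\,N\cdot\nabla\eta .
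\]
The second term is $O(\sqrt h\,\sigma_h)$ by \eqref{eq:psiN}. The third is $O(h^{3/2})$, since $\|\varphi\|_{L^2(\Omega_h)}\le h$ and $|N|\le2\chi_h$. The field $(1-\eta)N$ is symmetric, so odd test functions suffice, and
\[
\|\PP((1-\eta)N)\|\le\|\PP N\|+C\sqrt h\,\sigma_h .
\]
The difference of squares in \eqref{eq:edge} is therefore at most $C\sqrt h\,\sigma_h^2=o(h^2)$.

The field $r$ is divergence-free. Its curl is $\lambda(\partial_2\chi_h,-\partial_1\chi_h,0)$, a measure on $\partial S\times hI$ of total variation at most $Ch$. By the Biot--Savart formula, $|r|+|\nabla r|\le Ch$ near the support of $\eta$. Also $r'=0$ on $S\times\{0\}$ by symmetry. Let $\tau\in C_c^\infty(-1,1)$ equal one on $I$, and set
\[
\varphi(\xi)\coloneqq(\eta r_3)(\xi',0)\,\xi_3\,\tau(\xi_3/h).
\]
Then $\eta r=\nabla\varphi+O(h^2)$ on $\Omega_h$ and $\|\nabla\varphi\|\le Ch^{3/2}$. Hence $|\int\eta\,r\cdot N|\le\|\PP N\|\|\nabla\varphi\|+Ch^3=o(h^2)$.
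\end{proof}

The next lemma is the lamination construction of \cite{desimone.james}, which follows an argument of Bhattacharya \cite{bhattacharya}. We include the proof in the form that we need. Let $Y\coloneqq(0,1)^3$.

\begin{lemma}[Domain patterns]\label{lem:domains}
Let $\nu=\sum_{j=1}^N\vartheta_j\delta_{n_j}$ be a probability measure on $\Sp$ and let $\eps>0$. There are $\mathsf p,w\in C_c^\infty(Y;\R^3)$ and disjoint open sets $Y_j\subset Y$ with $\sum_j\big||Y_j|-\vartheta_j\big|<\eps$ such that the pair
\[
(a_\nu+\curl\mathsf p,\ T_\nu+\sym\nabla w)
\]
equals $(n_j,n_j\otimes n_j)$ on $Y_j$, and both of its entries have norm at most $1+\eps$ on $Y$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let $\nu_1$ and $\nu_2$ be obtained from $\nu$ by placing the whole mass $\vartheta_1+\vartheta_2$ at $n_1$ and at $n_2$, respectively. Then $\nu=\tau\nu_1+(1-\tau)\nu_2$ with $\tau=\vartheta_1/(\vartheta_1+\vartheta_2)$, and
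\[
a_{\nu_1}-a_{\nu_2}=b\coloneqq(\vartheta_1+\vartheta_2)(n_1-n_2),\qquad T_{\nu_1}-T_{\nu_2}=\sym(b\otimes(n_1+n_2)).
\]
Since $|n_1|=|n_2|$, there is a unit vector $e\perp b$ with $n_1+n_2=|n_1+n_2|e$. Let $s$ be smooth and $1$-periodic with $-\tau\le s'\le1-\tau$, such that $s'=1-\tau$ and $s'=-\tau$ on intervals of lengths close to $\tau$ and $1-\tau$. Let $\eta\in C_c^\infty(Y;[0,1])$ equal one on most of $Y$. For large $k$ put
\[
\mathsf p\coloneqq k^{-1}\eta\,s(ke\cdot\xi)\,b\times e,\qquad w\coloneqq k^{-1}\eta\,s(ke\cdot\xi)\,|n_1+n_2|\,b .
\]
Then $(\curl\mathsf p,\sym\nabla w)=\eta\,s'(ke\cdot\xi)\,(a_{\nu_1}-a_{\nu_2},T_{\nu_1}-T_{\nu_2})+O(1/k)$, with no error in the interior of $\{\eta=1\}$. So the pair stays close to the segment between $(a_{\nu_1},T_{\nu_1})$ and $(a_{\nu_2},T_{\nu_2})$. It equals the endpoints on open sets of measure close to $\tau$ and $1-\tau$. Fill most of these sets with finitely many disjoint cubes, and add there rescaled copies of the potentials for $\nu_1$ and $\nu_2$, which have $N-1$ atoms.
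\end{proof}

It is well known that fields with $|M|\le1$ can be replaced by unit fields at a small magnetostatic cost \cite{james.kinderlehrer,desimone}. We need a version with error $o(h^2)$ and a bound on the gradient.

\begin{lemma}[Saturation]\label{lem:saturation}
Let $|\bar M_h|\le\chi_h$ and $\M(\bar M_h)\le\eh+Ch^2$. There are $n_h\in C^\infty(\overline\Omega_h;\Sp)$ with
\begin{equation}\label{eq:sat1}
\M(\chi_hn_h)\le\M(\bar M_h)+o(h^2),\qquad d_h\|\nabla n_h\|_{L^\infty}=o(\sqrt h),
\end{equation}
such that, for all fields $g_h$ with $|g_h|\le C$ and $|\nabla g_h|\le Ch^{-3/2}$ on $\Omega_h$,
\begin{equation}\label{eq:sat2}
\int_{\Omega_h}(n_h-\bar M_h)\cdot g_h=o(h).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $3+2\gamma<\alpha$, and put $\epsilon\coloneqq|\log h|^{-2}$, $\delta\coloneqq h^{2+\gamma}$ and $\ell\coloneqq h^{5/2+2\gamma}$.

\textbf{Step 1 (Smoothing).} Let $M^1\coloneqq(1-\epsilon)\bar M_h+\epsilon\lambda\chi_he_3$. Then $|M^1|\le1-(1-\lambda)\epsilon$. By convexity and Lemma \ref{lem:flat}(ii),
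\[
\M(M^1)\le\M(\bar M_h)+C\epsilon\sigma_h^2=\M(\bar M_h)+o(h^2).
\]
Let $\rho_\delta$ be a standard mollifier and $M^2\coloneqq\chi_h(\rho_\delta*M^1)$. Convolution does not increase $\M$. The discarded part $(1-\chi_h)(\rho_\delta*M^1)$ is bounded by one and lives on a set of measure $C\delta$. By Lemma \ref{lem:flat}(iii), $\PP(\rho_\delta*M^1)$ is the sum of a field bounded by one and a field of norm $O(\sigma_h)$. Therefore
\[
\M(M^2)\le\M(M^1)+C(\delta+\sigma_h\sqrt\delta)\le\M(\bar M_h)+o(h^2).
\]
On $\Omega_h$ we have $|\nabla M^2|\le C/\delta$. Moving the convolution onto $g_h$, we also get
\[
\int_{\Omega_h}(M^2-\bar M_h)\cdot g_h=O(\epsilon h+\delta+h\cdot\delta h^{-3/2})=o(h).
\]

\textbf{Step 2 (Helix).} Identify $\R^2$ with $\mathbb C$. For $a\in\R^3$ with $|a|<1$ let $\varrho\coloneqq(1-a_3^2)^{1/2}$ and $\beta\coloneqq a'/\varrho$, and define
\[
\mathfrak n(a,s)\coloneqq\Big(\varrho\,\frac{e^{is}+\beta}{1+\bar\beta e^{is}},\ a_3\Big)\in\Sp,\qquad\mathfrak b(a,s)\coloneqq\int_0^s(\mathfrak n'(a,r)-a')\dd r ,
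\]
where $\mathfrak n'$ is the horizontal part. By the mean value property, $\mathfrak n(a,\cdot)$ has mean $a$. Hence $\mathfrak b$ is bounded and $2\pi$-periodic in $s$. Since $\varrho^2\ge1-|a|$ and $1-|\beta|\ge(1-|a|)/2$, the first derivatives of $\mathfrak n$ and $\mathfrak b$ are bounded by $C(1-|a|)^{-3}$. Set
\[
n_h(\xi)\coloneqq\mathfrak n(M^2(\xi),\xi_3/\ell).
\]
Then $|\nabla n_h|\le C\epsilon^{-3}/\ell$, which gives the second claim in \eqref{eq:sat1}.

Let $\eta\coloneqq\min\{1,\dist(\cdot,\Omega_h^c)/\delta\}$ and $B\coloneqq\ell\,\eta\,\mathfrak b(M^2,\xi_3/\ell)$. The field $D\coloneqq(\partial_3B,-\dv'B)$ is divergence-free in $\R^3$ and vanishes outside $\Omega_h$. On $\Omega_h$ it equals $\eta(n_h-M^2)+O(\epsilon^{-3}\ell/\delta)$. Consequently
\[
\|\chi_hn_h-M^2-D\|\le C\big(\sqrt\delta+\sqrt h\,\epsilon^{-3}\ell/\delta\big)\le Ch^{1+\gamma/2}.
\]
Thus $\|\PP(\chi_hn_h-M^2)\|\le Ch^{1+\gamma/2}$, and Lemma \ref{lem:flat}(iii) gives the first claim in \eqref{eq:sat1}. Finally, integration by parts shows that $\int D\cdot g_h=O(h\cdot\ell h^{-3/2})=o(h)$. This proves \eqref{eq:sat2}.
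\end{proof}

\begin{lemma}[Density]\label{lem:density}
Let $(u,v,\zeta)\in\mathcal Q_0$. There are $u_j,v_j$ smooth on $\overline S$ and vanishing near $\Gamma$, and $\zeta_j\in C_c^\infty(\Omega;\R^2)$ with $\max|\zeta_j|^2<1-\lambda^2$, such that $(u_j,v_j,\zeta_j)\to(u,v,\zeta)$ in $W^{1,2}\times W^{2,2}\times L^2$ and $\NN(\bar\zeta_j-\bar\zeta)\to0$. In particular, $E_0(u_j,v_j,\zeta_j)\to E_0(u,v,\zeta)$.
\end{lemma}

\begin{proof}
For $u$ and $v$ this is standard: cut off near $\Gamma$, using Poincar\'e's inequality on small discs centred on $\Gamma$, and then smooth. For $\zeta$, extended by zero, the Fourier formula in \eqref{eq:N} gives $\dv'\bar\zeta\in H^{-1/2}(\R^2)$ and
\[
\NN(b)\le C\big(\|b\|_{L^2}^2+\|\dv'b\|_{H^{-1/2}}^2\big).
\]
As $S$ is Lipschitz, there are finitely many $\eta_i\in C_c^\infty(\R^2;[0,1])$ and $a_i\in\R^2$ with the following properties: $\sum\eta_i\le1$, with equality on $\overline S$, and $(\overline S\cap\operatorname{supp}\eta_i)+sa_i\subset S$ for small $s>0$. Put
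\[
\zeta^s(x)\coloneqq\sum_i(\eta_i\zeta)(x'-sa_i,x_3).
\]
Then $|\zeta^s|\le(1+Cs)\sqrt{1-\lambda^2}$. Since $\dv'(\eta_i\bar\zeta)\in H^{-1/2}$, continuity of translations gives $\zeta^s\to\zeta$ in $L^2$ and $\NN(\bar\zeta^s-\bar\zeta)\to0$. Multiply $\zeta^s$ by a factor slightly less than one and mollify it in $x'$. Then cut it off and mollify it in $x_3$; in this last step the vertical means converge in $C^1$. The convergence of $E_0$ follows from the continuity and growth of $\Wr$.
\end{proof}

\begin{proposition}[Recovery sequences]\label{prop:recovery}
Let $(u,v,\zeta)\in\mathcal Q_0$. There are $q_h\in\mathcal Q_h$ with $\mathcal U_h(q_h)\to u$ and $\mathcal V_h(q_h)\to v$ in $L^2(S)$, $z_h\overset*\wk(\zeta,\lambda)$, and $\limsup_{h\to0}E_h(q_h)\le E_0(u,v,\zeta)$.
\end{proposition}

\begin{proof}
These convergences are metrizable, so we may use diagonal arguments. By Lemma \ref{lem:density}, assume that $(u,v,\zeta)$ is smooth as stated there, with $|(\zeta,\lambda)|\le1-\delta_0$ for some $\delta_0>0$. Write $\Sigma\coloneqq\Sigma(u,v)$. It suffices to construct, for each small $\eps>0$, a sequence satisfying the claims up to errors that vanish with $\eps$. Constants in front of $\eps$ do not depend on $\eps$, while those in front of powers of $h$ may.

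\textbf{Step 1 (Averaged magnetization).} Choose finitely many disjoint open boxes $U_i\Subset\Omega$ that cover $\Omega$ up to measure $\eps$, and points $x_i\in U_i$, such that $|\zeta-\zeta(x_i)|\le\eps\delta_0/2$ and $|\Sigma-\Sigma(x_i)|\le\eps$ on $U_i$. Let $\nu_i$ be a finitely supported minimizer in the definition of $\Wr(\Sigma(x_i),\zeta(x_i))$. Let $\mathsf p_i,w_i$ be given by Lemma \ref{lem:domains} for $\nu_i$, with $\eps\delta_0$ in place of $\eps$, and extend them periodically. Put $l\coloneqq h^{3/2}$. On each cube of the grid $l\mathbb Z^3$ contained in $\pi_h(U_i)$, set
\[
\mathsf p_h(\xi)\coloneqq l\,\mathsf p_i(\xi/l),\qquad w_h(\xi)\coloneqq l\,w_i(\xi/l),
\]
and let both fields vanish elsewhere. Let $T\coloneqq T_{\nu_i}$ on $U_i$ and $T\coloneqq0$ elsewhere.

Choose an open set $S_0\Subset S$ such that $S_0\times I$ contains all $\overline U_i$ and the support of $\zeta$. Let $\tilde M_h$ be given by Lemma \ref{lem:edge}. On $\Omega$ define $\beta(x)\coloneqq-\int_{-1/2}^{x_3}\dv'(\zeta-\bar\zeta)$, which vanishes at $x_3=\pm1/2$. Set
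\[
\bar M_h\coloneqq\tilde M_h+\chi_h\,(\zeta,h\beta)\circ\pi_h^{-1}+(1-2\eps)\curl\mathsf p_h .
\]
Since $|a_{\nu_i}|\le1-\delta_0$, we have
\[
|a_{\nu_i}+(1-2\eps)\curl\mathsf p_i|\le2\eps(1-\delta_0)+(1-2\eps)(1+\eps\delta_0)\le1-\eps\delta_0 .
\]
Hence $|\bar M_h|\le\chi_h$ for small $h$. The field $\bar M_h$ differs from $\tilde M_h+\chi_h(\bar\zeta,0)$ by a compactly supported divergence-free field. Moreover, $\chi_h(\bar\zeta,0)$ is antisymmetric and horizontal. Therefore
\begin{equation}\label{eq:Mbar}
\M(\bar M_h)=\M(\tilde M_h)+\tfrac12\|\PP(\chi_h(\bar\zeta,0))\|^2\le\eh+\tfrac12h^2\NN(\bar\zeta)+o(h^2).
\end{equation}
For the last step, note that \eqref{eq:N} gives $\int_S\bar\zeta\cdot\nabla'\varphi(\cdot,\xi_3)\le\NN(\bar\zeta)^{1/2}\|\nabla\varphi\|$ for each $\xi_3$, and integrate over $hI$.

\textbf{Step 2 (Unit magnetization).} Let $n_h$ be given by Lemma \ref{lem:saturation}. By \eqref{eq:sat2}, $n_h\circ\pi_h\overset*\wk(\zeta,\lambda)$ on $S_0\times I$, whose complement in $\Omega$ has measure at most $\eps$. Since $\tilde M_h'$ is odd in $\xi_3$, we also have
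\begin{equation}\label{eq:coupling}
\frac1h\int_{\Omega_h}n_h'\cdot\nabla'v\to\int_S\bar\zeta\cdot\nabla'v\dd x'.
\end{equation}
Let $O_h\subset\Omega_h$ be the union of the rescaled copies of the sets $Y_j$ of Lemma \ref{lem:domains}. Let $n_h^*\colon O_h\to\Sp$ take the value of the corresponding atom on each copy. For small $h$ we have $|\Omega_h\setminus O_h|\le C\eps h$ and, on $O_h$,
\[
|\bar M_h-n_h^*|\le C\eps,\qquad T\circ\pi_h^{-1}+\sym\nabla w_h=n_h^*\otimes n_h^* .
\]
Choose $\eta\in C_c^\infty(S_0;[0,1])$ equal to one on the projections of the $U_i$. We may take $g_h=\eta\bar M_h$ in \eqref{eq:sat2}, and we obtain
\[
\int_{\Omega_h}\eta|n_h-\bar M_h|^2=\int_{\Omega_h}\eta(1-|\bar M_h|^2)-2\int_{\Omega_h}(n_h-\bar M_h)\cdot g_h\le C\eps h .
\]
Thus $\int_{O_h}|n_h-n_h^*|^2\le C\eps h$. Denoting by $o_\eps(1)$ quantities that vanish with $\eps$, we conclude that, for small $h$,
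\begin{equation}\label{eq:moments}
\frac1h\int_{\Omega_h}|T\circ\pi_h^{-1}+\sym\nabla w_h-n_h\otimes n_h|^2\le C\eps,\qquad\frac1h\int_{\Omega_h}K(n_h)\le\sum_i|U_i|\int K\dd\nu_i+o_\eps(1).
\end{equation}

\textbf{Step 3 (Deformation).} We modify the von K\'arm\'an ansatz of \cite{fjm2}. Choose $b$ smooth on $\overline\Omega$ and vanishing near $\partial S\times I$ such that
\begin{equation}\label{eq:b}
\int_\Omega Q\big(\iota(\Sigma)+(\partial_3b+\tfrac12|\nabla'v|^2e_3)\otimes e_3-c_0T\big)\dd x\le\int_\Omega\Qr(\Sigma-c_0T'')\dd x+\eps .
\end{equation}
This is possible by the definition of $\Qr$, since the functions $\partial_3b$ are dense in $L^2$. Define
\[
\Xi_h(\xi)\coloneqq\xi+\big(h^2u-h\xi_3\nabla'v,\ hv\big)+h^3b(\pi_h^{-1}\xi)+c_0h^2w_h(\xi),\qquad y_h\coloneqq\Xi_h\circ\pi_h .
\]
Then $y_h=\pi_h$ on $\Gamma\times I$, and $\mathcal U_h\to u$ and $\mathcal V_h\to v$ uniformly. With $A\coloneqq e_3\otimes(\nabla'v,0)-(\nabla'v,0)\otimes e_3$ and $x=\pi_h^{-1}\xi$,
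\[
\nabla\Xi_h=\Id+hA+h^2\big(\iota(\nabla'u-x_3(\nabla')^2v)+\partial_3b\otimes e_3+c_0\nabla w_h\big)+O(h^3),\qquad|\nabla^2\Xi_h|\le C .
\]
In particular, $J_h\coloneqq\det\nabla\Xi_h=1+O(h^2)$ on $\Omega_h$. The inner and Euclidean distances on $\Omega_h$ are uniformly comparable. Hence $\Xi_h-\mathrm{id}$ extends to $\R^3$ with Lipschitz constant $Ch$, and $\Xi_h$ becomes a bi-Lipschitz homeomorphism of $\R^3$. Set $m_h\coloneqq(n_h/J_h)\circ\Xi_h^{-1}$ on $\Xi_h(\Omega_h)$. Then $q_h\coloneqq(y_h,m_h)\in\mathcal Q_h$ and $z_h=n_h\circ\pi_h$. As $|\nabla m_h|\le C(1+\|\nabla n_h\|_{L^\infty})$, the exchange energy is $o(h^2)$ by \eqref{eq:sat1}.

Multiply by the rotation $e^{-hA}$ and use $-A^2=\iota(\nabla'v\otimes\nabla'v)+|\nabla'v|^2e_3\otimes e_3$. Frame indifference and Taylor's formula give, uniformly on $\Omega_h$,
\[
h^{-4}\Phi(L_h(n_h)^{-1}\nabla\Xi_h)=\tfrac12Q\big(\iota(\Sigma)+(\partial_3b+\tfrac12|\nabla'v|^2e_3)\otimes e_3+c_0\nabla w_h-c_0n_h\otimes n_h\big)+o(1).
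\]
The anisotropy density is $K(n_h)+o(1)$. By \eqref{eq:moments}, \eqref{eq:b} and the choice of $\nu_i$, the elastic and anisotropy terms of $E_h(q_h)$ have upper limit at most $\int_\Omega\Wr(\Sigma,\zeta)\dd x+o_\eps(1)$.

\textbf{Step 4 (Stray field).} By \eqref{eq:sat1}, \eqref{eq:Mbar} and Lemma \ref{lem:flat}(iii), we have $\PP(\chi_hn_h)=\lambda\chi_he_3+s$ with $\|s\|\le C\sigma_h$. The field $D\coloneqq\chi_hn_h-\PP(\chi_hn_h)$ is divergence-free, and so is its Piola transform $(J_h^{-1}\nabla\Xi_hD)\circ\Xi_h^{-1}$. We use the latter as a competitor in the minimum in \eqref{eq:dual}. This gives
\[
\|\PP M_h\|^2\le\int\frac{|\PP(\chi_hn_h)-X|^2}{J_h},\qquad X\coloneqq(\nabla\Xi_h-\Id)D,\qquad\|X\|\le Ch^{3/2}.
\]
Since $J_h=1+O(h^2)$ on $\Omega_h$ and $J_h=1+O(h)$ elsewhere, replacing $J_h$ by one changes the integral by $O(h\sigma_h^2)$. Thus
\[
\|\PP M_h\|^2\le\|\PP(\chi_hn_h)\|^2-2\lambda\int_{\Omega_h}X_3+O(h^{3/2}\sigma_h).
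\]
On $\Omega_h$ we have $X_3=h\nabla'v\cdot(n_h'-s')+O(h^2)|D|$. The Zeeman energies of $M_h$ and $\chi_hn_h$ coincide by \eqref{eq:cov}. Therefore
\[
\M(M_h)\le\M(\chi_hn_h)-\lambda h\int_{\Omega_h}n_h'\cdot\nabla'v+o(h^2).
\]
Combining this with \eqref{eq:sat1}, \eqref{eq:Mbar}, \eqref{eq:coupling} and Step 3, we obtain $\limsup_{h\to0}E_h(q_h)\le E_0(u,v,\zeta)+o_\eps(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Part (i) is contained in Propositions \ref{prop:compact} and \ref{prop:lb}. Applied to the sequence of Proposition \ref{prop:recovery}, part (i) improves its convergence to \eqref{eq:conv} and supplies the opposite inequality for the energy. This proves (ii).
\end{proof}

\subsection{Convergence of almost minimizers}\label{sub:min}
We now add a vertical body force $g\in L^2(S)$ and a weak horizontal field $hk$, with $k\in\R^2$. By \eqref{eq:cov}, the rescaled total energy and its reduced counterpart are
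\[
\mathcal F_h(q)\coloneqq E_h(q)-\int_Sg\,\mathcal V_h(q)\dd x'-\int_\Omega k\cdot z'\dd x,\qquad\mathcal F_0(u,v,\zeta)\coloneqq E_0(u,v,\zeta)-\int_S(gv+k\cdot\bar\zeta)\dd x'.
\]
The first estimates in the proof of Proposition \ref{prop:compact} show that $\mathcal F_h$ is bounded below for each $h$. We call $q_h\in\mathcal Q_h$ \emph{almost minimizers} if $\mathcal F_h(q_h)-\inf\mathcal F_h\to0$.

\begin{theorem}[Convergence of almost minimizers]\label{thm:min}
Under the assumptions of Theorem \ref{thm:gamma}, the functional $\mathcal F_0$ attains its minimum on $\mathcal Q_0$, and $\inf\mathcal F_h\to\min\mathcal F_0$. Every sequence of almost minimizers has a subsequence converging to a minimizer of $\mathcal F_0$.
\end{theorem}

\begin{proof}
The loads are continuous under \eqref{eq:conv}. Hence Theorem \ref{thm:gamma}(ii) gives $\limsup_{h\to0}\inf\mathcal F_h\le\inf\mathcal F_0<\infty$. Almost minimizers thus satisfy the assumption of Proposition \ref{prop:compact}. By Proposition \ref{prop:lb}, every subsequence has a further subsequence converging to some $q_0\in\mathcal Q_0$ with $\mathcal F_0(q_0)\le\liminf\mathcal F_h(q_h)\le\inf\mathcal F_0$.
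\end{proof}

\section{Magnetoelastic buckling}\label{sec:buckling}

In this section $g=0$ and $k=0$, so the plate is loaded only by the transverse field. We take
\[
K(n)=\tfrac\kappa2|n'|^2,\qquad\kappa\ge0 .
\]
This corresponds to an in-plane susceptibility $1/(\kappa h)$, and $\kappa=0$ describes an ideally soft material. For $v\in W^{2,2}_\Gamma(S)$ let
\[
\mathcal C_\kappa(v)\coloneqq\sup_{b\in C_c^\infty(S;\R^2)}\Big\{2\int_Sb\cdot\nabla'v\dd x'-\NN(b)-\kappa\int_S|b|^2\dd x'\Big\},
\]
and define
\begin{equation}\label{eq:Lambda}
\Lambda_\kappa\coloneqq\inf_{v\in W_\Gamma^{2,2}(S)\setminus\{0\}}\frac{\int_S\Qr((\nabla')^2v)\dd x'}{12\,\mathcal C_\kappa(v)} .
\end{equation}

\begin{lemma}[The nonlocal form]\label{lem:cap}
We have $0<\Lambda_\kappa<\infty$ and
\[
\mathcal C_0(v)=\min\{\|\nabla\varphi\|^2:\ \varphi\in\dot H^1,\ \varphi(\cdot,0)-v\text{ is constant on }S\}.
\]
\end{lemma}

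\begin{proof}
For $b\in C_c^\infty(S;\R^2)$ let $U_b\in\dot H^1$ represent the functional $\varphi\mapsto-\int_S\varphi(\cdot,0)\dv'b$. Then $\NN(b)=\|\nabla U_b\|^2$. The $U_b$ form a linear space, whose orthogonal complement $\mathcal K$ consists of the functions with constant trace on $S$. Let $\varphi_v\in\dot H^1$ have trace $v$ on $S$. Then
\[
\mathcal C_0(v)=\sup_b\Big\{2\int\nabla U_b\cdot\nabla\varphi_v-\|\nabla U_b\|^2\Big\}=\dist^2(\varphi_v,\mathcal K),
\]
which is the formula. It gives $\mathcal C_\kappa(v)\le\mathcal C_0(v)\le C\|v\|^2_{W^{1,2}(S)}$, so $\Lambda_\kappa>0$ by Poincar\'e's inequality. Finally, $\mathcal C_\kappa(v)>0$ whenever $\nabla'v\ne0$.
\end{proof}

\begin{theorem}[Critical field]\label{thm:buckling}
Assume \eqref{eq:Phi} and \eqref{eq:data}, and let $q_h\in\mathcal Q_h$ satisfy $\mathcal G_h(q_h)\le\inf\mathcal G_h+o(h^2)$.
\begin{enumerate}
\item[(i)] \textbf{(Stability).} If $c_0=0$ and $\lambda^2<\Lambda_\kappa$, then $\inf\mathcal G_h=\eh+o(h^2)$, $\mathcal U_h(q_h)\wk0$ and $\mathcal V_h(q_h)\to0$ in $W^{1,2}(S)$.
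\item[(ii)] \textbf{(Buckling).} If $\lambda^2>\Lambda_\kappa$, then, for any $c_0$, there is $c>0$ such that for small $h$
\begin{equation}\label{eq:buckled}
\inf\mathcal G_h\le\eh-ch^2,\qquad ch\le\Big\|\int_I(y_h)_3\dd x_3\Big\|_{L^2(S)}\le\frac hc .
\end{equation}
\item[(iii)] \textbf{(Loss of the threshold).} Suppose that $c_0\ne0$ and $\kappa=0$, and that the plate is a cantilever, with $S\subset\{x_1>0\}$ and $\Gamma\subset\{x_1=0\}$. Then \eqref{eq:buckled} holds for every $\lambda\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Jensen's inequality gives $\int K\dd\nu\ge\frac\kappa2|\zeta|^2$ in \eqref{eq:Wrel}. There is also a competitor supported on the two points $(\zeta,\pm\sqrt{1-|\zeta|^2})$. Hence
\begin{equation}\label{eq:Wbound}
\Wr(G,\zeta)\le\tfrac12\Qr(G-c_0\zeta\otimes\zeta)+\tfrac\kappa2|\zeta|^2,\qquad\text{with equality if }c_0=0 .
\end{equation}

\textbf{Step 1 (Proof of (i)).} Let $(u,v,\zeta)\in\mathcal Q_0$. By Lemma \ref{lem:density} and homogeneity,
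\[
2\lambda\int_S\bar\zeta\cdot\nabla'v-\NN(\bar\zeta)-\kappa\int_S|\bar\zeta|^2\le\lambda^2\mathcal C_\kappa(v).
\]
Using \eqref{eq:Wbound} and integrating in $x_3$, we get
\[
E_0(u,v,\zeta)\ge\frac12\int_S\Qr\big(\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v\big)+\frac1{24}\Big(1-\frac{\lambda^2}{\Lambda_\kappa}\Big)\int_S\Qr((\nabla')^2v).
\]
Since $E_0(0,0,0)=0$, the minimum is zero. By the boundary conditions, every minimizer has $v=0$ and then $u=0$. Theorem \ref{thm:min} gives the claim.

\textbf{Step 2 (Proof of (ii)).} We have $E_0(u,0,\zeta)\ge0$ for all $u$ and $\zeta$. So if $\min E_0<0$, then no minimizer has $v=0$, and \eqref{eq:buckled} follows from Theorem \ref{thm:min}. If $\lambda^2>\Lambda_\kappa$, there are $v\in W^{2,2}_\Gamma(S)$ and $b\in C_c^\infty(S;\R^2)$ with
\[
\Delta\coloneqq\frac1{12}\int_S\Qr((\nabla')^2v)-\lambda^2\Big(2\int_Sb\cdot\nabla'v-\NN(b)-\kappa\int_S|b|^2\Big)<0 .
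\]
For small $\tau>0$ the triple $(0,\tau v,\tau\lambda b)$ belongs to $\mathcal Q_0$. By \eqref{eq:Wbound}, its energy is at most $\frac12\tau^2\Delta+O(\tau^4)<0$.

\textbf{Step 3 (Proof of (iii)).} Again it suffices to find a state of negative energy. For small $\tau>0$ let
\[
v\coloneqq\tau x_1^2,\qquad u\coloneqq\big(2\tau\operatorname{sgn}(c_0)\,x_1-\tfrac23\tau^2x_1^3,\ 0\big).
\]
Then $\Sigma(u,v)=c_0P$, where $P=P_{11}e_1\otimes e_1$ and $\tau\le|c_0|P_{11}\le3\tau$. We fix $\tau$ so small that $\tr P\le1-\lambda^2$. Let $\eta\in C_c^\infty(S)$ be nonnegative and not identically zero, and let $\zeta\coloneqq s\eta e_1$. For small $s>0$ we have $P\ge\zeta\otimes\zeta$, so $\Wr(\Sigma(u,v),\zeta)=0$ by Remark \ref{rem:explicit}. Therefore
\[
E_0(u,v,\zeta)=\tfrac12s^2\NN(\eta e_1)-2\lambda s\tau\int_S\eta\,x_1\dd x',
\]
which is negative for small $s$.
\end{proof}

\begin{remark}[The law of Moon and Pao]
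In physical units, the applied induction is $B=\lambda\mu_0M_s$ and the elastic density is $\mu_0M_s^2h^{-3}\Phi$. For an isotropic material with Young's modulus $E$ and Poisson's ratio $\nu_0$, the condition $\lambda^2=\Lambda_\kappa$ reads
\[
B_c^2=\frac{\mu_0E\,h^3}{12(1-\nu_0^2)}\ \inf_{v\in W^{2,2}_\Gamma(S)\setminus\{0\}}\frac{\int_S\big(\nu_0(\Delta'v)^2+(1-\nu_0)|(\nabla')^2v|^2\big)\dd x'}{\mathcal C_\kappa(v)} .
\]
For $\kappa=0$ the infimum depends only on $S$, $\Gamma$ and $\nu_0$, so that $B_c$ is proportional to $h^{3/2}$. If one formally inserts a plane wave of wave number $k$ on an infinite plate, the quotient is $k^2(k/2+\kappa)$. For $\kappa=0$ this gives $B_c^2=\mu_0E(hk)^3/(24(1-\nu_0^2))$, the formula of \cite{moon.pao} for large permeability. For a finite plate, the effect of its shape and of its edges on the magnetic load is contained exactly in the form $\mathcal C_\kappa$.
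\end{remark}

\end{document}
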